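\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Pg}{\Phi({\rm geod})}
\newcommand{\Pn}{\Phi({\rm null})}

\begin{document}

\title{Sharp bounds on the high/low energy particle\\ interference phase in a gravitational field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phase of a massive particle along its geodesic is known to approach twice the phase along the null ray when $m/E\to0$. We replace this limit by inequalities that hold at finite energy. In Schwarzschild spacetime we prove that $2<\Pg/\Pn<2/v$, where $v=\sqrt{1-m^2/E^2}$, and that the observable phase lies between $\Pn$ and $2\Pn/(1+v)$. This holds for every $E>m$, every position of source and detector outside the horizon and every number of turns around the hole, with the dependence of the route on the mass included exactly. All four constants are optimal. The lower bounds extend to minimizing routes in any stationary spacetime. For rays that cross a star, both the upper and the lower bounds can fail, and the $m^4$ coefficient of the phase is unbounded in both directions. We also obtain sharp bounds on the two-neutrino oscillation phase and on the lag of a massive particle behind light.
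\end{abstract}

\maketitle

\noindent PACS number(s): 95.30.Sf, 14.60.Pq, 04.70.Bw

\section{Introduction}

Neutrino oscillations~\cite{sk} and the COW neutron experiment~\cite{cow} measure the phase of a massive particle at opposite ends of the energy scale. In a gravitational field this phase is given by the classical action~\cite{sto}. For neutrinos it is usual to evaluate it on a null ray, following Cardall and Fuller~\cite{ful} and Fornengo {\it et al.}~\cite{for}. The outcome, $\Pn$, is $m^2/2$ times the affine length of the ray~\cite{wud}. The integral $\Pg=\int m\,ds$ on the true world line is about twice as large, and the discrepancy is accounted for by the different travel times of the mass eigenstates~\cite{lip,bha}. Zhang and Beesham~\cite{zb}, aiming at a common description of fast and slow particles, obtained in a general spacetime
\begin{equation}\label{zb}
\Pg=2\Pn\left[1+O(m^2/E^2)\right].
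\end{equation}

Later work has developed this picture in several directions. The two phases were compared in Kerr--Newman spacetime~\cite{ren}. The $m^4$ term for radial motion in Schwarzschild spacetime was settled by Godunov and Pastukhov~\cite{god}. Lensed neutrinos were treated in the weak field to order $m^2$~\cite{cro,swa}, and recent strong field studies also stop at that order~\cite{cap,ahm}. Travel times of massive particles have been calculated in the weak and strong deflection limits~\cite{jia}.

To our knowledge, none of these works bounds the remainder in Eq.~(\ref{zb}) on a general nonradial route. The obstacle is that, between fixed end points, the route itself depends on the mass. A route with many turns stays near $r=3M$ for light and near $r=4M$ for a slow particle, so the two phases cannot be compared point by point.

This paper has three aims. The first and main one is to prove that, on every route in Schwarzschild spacetime and for every $E>m>0$,
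\begin{equation}\label{main}
2<\frac{\Pg}{\Pn}<\frac2v,\qquad
1<\frac{\Phi}{\Pn}<\frac{2}{1+v},\qquad v=\sqrt{1-\frac{m^2}{E^2}},
\end{equation}
with optimal constants. Here $\Phi$ is the phase that enters the interference. The second is to determine how general these bounds are. The lower ones hold for minimizing routes in all stationary fields, whereas the remainder in Eq.~(\ref{zb}) has no uniform bound even in the field of a transparent star. The third is to draw the consequences for slow particles and for arrival times.

Sec.~II defines the phases and treats general and stationary spacetimes. Radial and nonradial routes in Schwarzschild spacetime are the subjects of Secs.~III and IV, and routes through a star that of Sec.~V. Low energy particles are considered in Sec.~VI, and the conclusions are collected in Sec.~VII. The longer proofs are in the appendices. Our units are $G=\hbar=c=1$.

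\section{Phase of a Dirac particle in a curved spacetime}

Each mass eigenstate obeys $(i\gamma^\mu\nabla_\mu-m)\psi=0$. At leading semiclassical order $\psi=\psi_0e^{-iS}$, where $g^{\mu\nu}\partial_\mu S\,\partial_\nu S=m^2$. The rays are geodesics, and $\psi_0$ is parallel transported along them up to a real factor~\cite{aud,oan}. We work at this order in $\hbar$, as in Ref.~\cite{zb}, but our bounds involve no expansion in $m/E$ or in the field strength.

In the terminology of Refs.~\cite{ana,zb}, $S$ is the type-I phase and the transport of $\psi_0$ gives the type-II phase. The latter is known not to contribute in a static spherical field~\cite{ful,als}. Indeed, take the second spatial tetrad vector normal to the orbital plane. It is parallel along the ray, so in the Weyl representation the transport is generated by the real matrices $\sigma_1$, $\sigma_3$ and $i\sigma_2$. The helicity spinors of momenta in the plane can also be chosen real, and the amplitudes between them are then real for every mass. From now on we consider the type-I phase.

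Let the source oscillate as $e^{-iEt}$, where $t$ is a parameter on its world line. Let $\tau(t)$ be the proper time on a geodesic from the emission event to the detection event B. The phase at B is
\begin{equation}
S(m)=Et+m\tau(t),
\end{equation}
taken at the $t$ which makes it stationary. This condition says that the particle is emitted with energy $E$. For $m=0$ the emission occurs at the time $t_0$ of a light ray, and we write $\delta=t_0-t$. Let $\lambda=\tau/m$ be the affine length of the geodesic, normalized by $P^\mu=dx^\mu/d\lambda$, and let $\lambda_0=\Lambda/E$ be its value for $m=0$. The three phases to be compared are
\begin{equation}\label{defs}
\Phi=S(m)-S(0),\qquad \Pg=m^2\lambda,\qquad \Pn=\frac{m^2\lambda_0}{2}=\frac{m^2\Lambda}{2E}.
\end{equation}
Two mass eigenstates interfere with the relative phase $\Delta\Phi=\Phi(m_1)-\Phi(m_2)$. The definitions and the stationarity of $S$ give the exact relations
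\begin{equation}\label{exact}
\Phi=\Pg-E\delta,\qquad \frac{d\Phi}{dm^2}=\frac{\lambda}{2}.
\end{equation}
The first expresses the travel time argument of Ref.~\cite{bha}, and the second is a standard Hamilton--Jacobi identity.

Suppose that the ends of the light ray are not conjugate. Synge's world function $\sigma=\tau^2/2$~\cite{syn} is then smooth in $\delta$ near $\delta=0$. Stationarity reads $m^2\sigma'^2=2E^2\sigma$, or $\sigma'=E\lambda$, so that
\begin{equation}
\sigma=\Lambda\delta+\tfrac12\kappa\delta^2+O(\delta^3)
\end{equation}
with a number $\kappa$ that depends only on the geometry. The implicit function theorem gives $\delta=\Lambda m^2/2E^2+O(m^4)$, and therefore
\begin{equation}\label{kappa}
\frac{\Pg}{\Pn}=2+\kappa\frac{m^2}{E^2}+O(m^4),\qquad
\frac{\Phi}{\Pn}=1+\kappa\frac{m^2}{4E^2}+O(m^4).
\end{equation}
This is Eq.~(\ref{zb}) with its leading remainder identified. For an inertial source in flat spacetime, with $t$ its proper time, $\kappa=1$.

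To go beyond the expansion, let the field be stationary,
\begin{equation}
ds^2=N^2\left[(dt-w_idx^i)^2-d\ell^2\right],
\end{equation}
with source and detector at rest at the points A and B. Here $d\ell$ is the optical length, and $E=P_0$ is conserved. The routes are the stationary curves $C$ of the Jacobi action~\cite{gib,cha}
\begin{equation}\label{jac}
W_m[C]=E\int_C\left(u\,d\ell+w_idx^i\right),\qquad u=\sqrt{1-\frac{m^2N^2}{E^2}},
\end{equation}
where $u$ is the speed measured by a local observer at rest. If $C_m$ is the route of mass $m$ and $W(m)=W_m[C_m]$, then $S=Et_B-W$ and
\begin{equation}\label{stat}
\Phi=W(0)-W(m),\qquad \lambda=\frac1E\int_{C_m}\frac{N^2}{u}\,d\ell,\qquad \Lambda=\int_{C_0}N^2d\ell .
\end{equation}

{\it Suppose that $C_0$ and $C_m$ minimize $W_0$ and $W_m$ in one and the same family of curves from A to B, on which $0<mN<E$. Let $\bar u<1$ be the largest value of $u$ on the two routes. Then}
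\begin{equation}\label{lower}
\frac{2}{1+\bar u}\,\Pn\le\Phi\le\frac{\bar u}{1+\bar u}\,\Pg .
\end{equation}

To prove this, note that on any curve
\begin{equation}
W_0[C]-W_m[C]=\frac{m^2}{E}\int_C\frac{N^2}{1+u}\,d\ell ,
\end{equation}
while the two minimum properties give
\begin{equation}
W_0[C_0]-W_m[C_0]\le\Phi\le W_0[C_m]-W_m[C_m].
\end{equation}
On the left we use $1/(1+u)\ge1/(1+\bar u)$, and on the right $u/(1+u)\le\bar u/(1+\bar u)$. With Eq.~(\ref{stat}) this is Eq.~(\ref{lower}).

Both inequalities become equalities when $N$ is constant. In particular $\Pn<\Phi<\Pg/2$ on minimizing routes, in rotating fields as well as static ones. The two customary prescriptions thus err in opposite directions.

\section{Radial propagation in Schwarzschild spacetime}

In Schwarzschild spacetime $N^2=1-r_s/r$ with $r_s=2M$, and $w_i=0$. For $E>m$ we have
\begin{equation}\label{uv}
u^2=v^2+(1-v^2)\frac{r_s}{r},
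\end{equation}
so $v$ is the speed at infinity and $v<u<1$. A radial route is the same for all masses, and on it $N^2d\ell=|dr|$. Hence $\Lambda=|r_B-r_A|$, and the known radial integrals~\cite{zb,god} can be written as
\begin{equation}\label{radial}
\frac{\Pg}{\Pn}=\left\langle\frac2u\right\rangle,\qquad
\frac{\Phi}{\Pn}=\left\langle\frac{2}{1+u}\right\rangle,\qquad
\frac{\delta}{\Lambda}=\left\langle\frac{1-v^2}{u(1+u)}\right\rangle,
\end{equation}
where the brackets denote the mean over $r$ between $r_A$ and $r_B$.

The bounds (\ref{main}) are immediate in this case. We also see that they cannot be improved. At any fixed $v$, the speed $u$ tends to $1$ when both end points approach the horizon, and to $v$ when both recede to infinity. Each of the four constants is therefore approached.

\section{Nonradial propagation in Schwarzschild spacetime}

A general route lies in a plane, which we take to be $\theta=\pi/2$. We specify it by the radii $r_A,r_B>r_s$ and by the total swept angle $\Delta\phi\ge0$, which may exceed $2\pi$. Only the trivial case $r_A=r_B$, $\Delta\phi=0$ is excluded. Every image of every source is described in this way. The angular momentum is not prescribed, since it must adjust to the mass if the particle is to reach the detector. Our main result is the following.

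{\it Fix $E$, $r_A$, $r_B$ and $\Delta\phi$. For each $0\le m<E$ there is exactly one route, and it minimizes $W_m$ among the plane curves with these data. Moreover,}

{\rm (a)} {\it $\lambda$ is a strictly increasing function of $m$;}

{\rm (b)} {\it $v\lambda$ is a strictly decreasing function of $m$.}

The first assertion and (a) are proved in Appendix A, and (b) in Appendix B. In flat spacetime $Ev\lambda$ is the distance from A to B and does not depend on $m$. Statement (b) says that in the field of the hole this distance is always shorter for the slower particle. It is the delicate part of the result, because the displacement of the route works against it.

From (a) and (b) we have
\begin{equation}\label{lam}
\lambda_0<\lambda<\lambda_0/v .
\end{equation}
This is the first half of Eq.~(\ref{main}). We next integrate $d\Phi/dm^2=\lambda/2$, using $dm^2=-2E^2v\,dv$. For two masses $m_2<m_1<E$, with $\Delta m^2=m_1^2-m_2^2$, the result is
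\begin{equation}\label{osc}
\frac{\Delta m^2\,\Lambda}{2E}<\Delta\Phi<\frac{\Delta m^2\,\Lambda}{E\,(v_1+v_2)} .
\end{equation}
The case $m_2=0$ is the second half of Eq.~(\ref{main}).

The left side of Eq.~(\ref{osc}) is the standard oscillation phase. The right side is the exact flat spacetime phase for a baseline $\Lambda$. Both are approached by the radial routes of Sec.~III. For masses below $1$~eV and $E=1$~MeV, the standard formula therefore underestimates the semiclassical phase by less than one part in $10^{12}$. This remains true however close the route comes to the horizon and however often it circles the hole.

Since every route is minimizing, Eq.~(\ref{lower}) also applies. If $r_{\min}$ is the smallest radius reached by $C_0$ or $C_m$, we obtain the narrower intervals
\begin{equation}\label{narrow}
\frac{2}{\bar u}\le\frac{\Pg}{\Pn}<\frac2v,\qquad
\frac{2}{1+\bar u}\le\frac{\Phi}{\Pn}<\frac{2}{1+v},\qquad
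\bar u^2=v^2+\frac{m^2}{E^2}\frac{r_s}{r_{\min}} .
\end{equation}
Letting $m\to0$ and comparing with Eq.~(\ref{kappa}), we find that on every light ray
\begin{equation}\label{kbound}
1-\frac{r_s}{r_{\min}}\le\kappa\le1 .
\end{equation}

\section{Propagation through a star}

Neutrinos can cross a star, so it is natural to ask whether Eq.~(\ref{main}) holds in other spherical fields. We consider only the gravitational effect of the matter. Let $K$ be the Gaussian curvature of the optical metric in the orbital plane, and let $f=\partial_\perp N^2$ be the derivative of $N^2$ along the optical unit normal of the light ray. In Appendix C we show that in any static spherical field
\begin{equation}\label{kform}
\kappa\Lambda=\int N^4d\ell+\int f\,{\cal J}^{-1}f\,d\ell,\qquad {\cal J}=-\frac{d^2}{d\ell^2}-K,
\end{equation}
where ${\cal J}$ acts on functions that vanish at A and B.

For an outgoing radial ray in Schwarzschild spacetime $f=0$, and Eq.~(\ref{kform}) gives $\kappa\Lambda=r_B-r_A-r_s\ln(r_B/r_A)$, in agreement with Ref.~\cite{god}. The second term comes from the displacement of the route, and it need not be small. On a long arc of the photon circle we have $N^2=1/3$, $|f|=4/(27r_s)$ and $K=-4/(27r_s^2)$. The two terms then contribute $1/3$ and $4/9$ to $\kappa$. For a star the second term can be arbitrarily large.

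{\it Consider a smooth static spherical star of finite radius with a regular centre, made of a perfect fluid with nonnegative density and pressure and positive central density. There is a nonradial light ray through the star, with points A and B$_*$ on it, such that $\kappa\to+\infty$ as B approaches B$_*$ along the ray from the side of A, and $\kappa\to-\infty$ as B approaches B$_*$ from the other side.}

The proof is in Appendix C, where B$_*$ is found as a focus of the rays from A. By Eq.~(\ref{kappa}), for small $m$ the upper bounds in Eq.~(\ref{main}) fail when $\kappa>1$, and the lower bounds fail when $\kappa<0$. Both cases occur. Thus the constant implied in Eq.~(\ref{zb}) cannot be chosen independently of the end points in a general spacetime, even if the field is weak everywhere. The minimum property assumed in Eq.~(\ref{lower}) cannot be dropped either.

\section{Low energy particles and the arrival time}

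The results of Sec.~IV hold down to $v\to0$. For a slow particle with $r_s/r_{\min}\ll v^2\ll1$, Eq.~(\ref{narrow}) shows that $\Pg/\Pn$ is close to $2/v$ and so is far from $2$. The observable phase behaves much better, since $\Pn<\Phi<2\Pn$ for every $E>m$.

In a stationary field $\delta$ is the time by which the particle lags behind light on the route with the same end points and swept angle. By Eq.~(\ref{exact}),
\begin{equation}
\frac{d(E\delta)}{dm^2}=\frac\lambda2+m^2\frac{d\lambda}{dm^2}.
\end{equation}
Statements (a) and (b) give $0\le d\lambda/dm^2\le\lambda/(2E^2v^2)$. With Eq.~(\ref{lam}), the right side above lies strictly between $\lambda_0/2$ and $\lambda_0/(2v^3)$ for $m>0$. Integration yields
\begin{equation}\label{lag}
\frac{1-v^2}{2}\,\Lambda<\delta<\left(\frac1v-1\right)\Lambda .
\end{equation}
The lag is therefore always smaller than in flat spacetime over the distance $\Lambda$. Both constants are optimal by Eq.~(\ref{radial}).

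The Newtonian limit provides an independent check of (b). By Lambert's theorem (see, e.g., Ref.~\cite{alb}), the flight time on a Kepler arc equals that of a rectilinear motion of the same energy, whose end points depend only on $r_A+r_B$ and on the chord AB. Then $v\lambda$ is proportional to $\int v\,|dr|/\sqrt{v^2+r_s/r}$ over a fixed range, and this increases with $v$. The proof in Appendix B needs no such reduction.

The thermal neutrons of the COW experiment are bound to the Earth, so $E<m$ and the upper bounds in Eq.~(\ref{main}) do not apply to them. We add one remark on this case. It was suggested in Ref.~\cite{zb} that the COW phase changes its form when the neutron speed $u$ falls below the circular speed $v_G=\sqrt{M/r}$. That calculation places a horizontal beam at the pericentre of its orbit, where $1+e\cos\phi=1+e=(u/v_G)^2$ and $e$ is the eccentricity. For $u<v_G$ the beam is instead at the apocentre, where $1+e\cos\phi=1-e=(u/v_G)^2$ again. Hence there is no threshold at $v_G$.

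\section{Conclusions and discussions}

Comparing routes of different mass at equal energy and with fixed end points has led to the following results.

(1) In Schwarzschild spacetime the limiting factor of 2 is replaced by the optimal interval $2<\Pg/\Pn<2/v$, valid on all routes and for all $E>m$. The oscillation phase and the lag behind light obey the optimal bounds (\ref{osc}) and (\ref{lag}), which involve only the affine length of the light ray.

(2) On minimizing routes in any stationary field, the null prescription underestimates the interference phase and half the geodesic phase overestimates it, as stated quantitatively in Eq.~(\ref{lower}).

(3) No uniform version of Eq.~(\ref{zb}) exists for general spacetimes. Near a focus of a transparent star the $m^4$ coefficient takes arbitrarily large values of either sign.

These statements concern the semiclassical phase, and they do not bound diffractive corrections, which become important at a focus. The upper bounds have been proved only for Schwarzschild spacetime. It remains open whether they hold for charged holes, or for equatorial routes around a rotating one.

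\section*{Appendix A}

In this appendix and the next we set $E=r_s=1$, so that $m^2=1-v^2$ with $0<v\le1$. Put $r=\cosh^2(\rho/2)$ with $\rho>0$, which gives $d\rho=dr/(Nr)$. In the orbital plane $W_m$ is the length in the Jacobi metric
\begin{equation}\label{jm}
u^2d\ell^2=R^2(d\rho^2+d\phi^2),\qquad R^2=r^2(v^2+V),\qquad V=\frac1{r-1}.
\end{equation}
This metric was studied by Gibbons~\cite{gib}. Its curvature is known to be negative for light~\cite{gw}, and Hadamard's theorem has been used for Jacobi metrics before~\cite{ber}. We need the sign of the curvature for all $0<v\le1$, and it follows from
\begin{equation}
\ln R=2\ln\cosh\frac\rho2-\ln\sinh\frac\rho2+\frac12\ln\left(1-\frac{v^2}{2}+\frac{v^2}{2}\cosh\rho\right).
\end{equation}
The first two terms, taken with their signs, are strictly convex in $\rho$. The third is convex, being the logarithm of a positive combination of exponentials. The Gaussian curvature $-R^{-2}d^2\ln R/d\rho^2$ is thus negative.

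We have $R\sim2/\rho$ as $\rho\to0$, and $R\to\infty$ as $\rho\to\infty$. The metric is therefore complete, and $R$ has a single critical point, which is its minimum.

Let $\phi$ range over the whole real line. The surface is then complete, simply connected and negatively curved. By the Cartan--Hadamard theorem~\cite{doc}, any two of its points are joined by exactly one geodesic, which is minimizing and has no conjugate points. By the implicit function theorem this geodesic, and with it $W$, depends smoothly on $v$ and on the two distinct end points.

For a fixed curve, $W_m[C]=\int u\,d\ell$ is strictly concave in $m^2$. An attained minimum of strictly concave functions is strictly concave, so $W$ is strictly concave in $m^2$. Since $\lambda=-2\,dW/dm^2$, statement (a) follows.

\section*{Appendix B}

Here we prove (b). Since $dW/dv=v\lambda$, it suffices to show that $W''\equiv d^2W/dv^2>0$, except possibly at one value of $v$.

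A geodesic of the metric (\ref{jm}) has a constant angular momentum $L\ge0$, and $(d\phi/d\rho)^2=L^2/D$ with $D=R^2-L^2$. For a noncircular route,
\begin{equation}\label{WI}
W=L\,\Delta\phi+I(v,L),\qquad I=\int\sqrt D\,|d\rho|,\qquad I_L=-\Delta\phi ,
\end{equation}
where subscripts on $I$ denote partial derivatives. Because the only critical point of $R$ is a minimum, the route has at most one turning point. Such a point is a simple zero of $D$, since a double zero is reached only by the circular orbit.

Assume for now that neither end is a turning point. The type of the route is then unchanged by a small change of $v$. Differentiating Eq.~(\ref{WI}) at fixed $\Delta\phi$, we find
\begin{equation}\label{WQ}
W''=Q(dL/dv),\qquad Q(k)=I_{vv}+2kI_{vL}+k^2I_{LL},
\end{equation}
and $k=dL/dv$ is a stationary point of $Q$. The second derivative of $\sqrt D$ in the direction $(\delta v,\delta L)=(1,k)$ is $[D(r^2-k^2)-(vr^2-Lk)^2]D^{-3/2}$. After simplification this gives
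\begin{equation}\label{Q}
Q(k)=\int\frac{r^2H_k}{D^{3/2}}\,|d\rho|,\qquad H_k=V(r^2-k^2)-(L-vk)^2 .
\end{equation}

If there is a turning point, the integral over each of the two legs is a Hadamard finite part. To see this, write the contribution of a leg to $I$ as half an integral over a fixed contour in the complex $r$ plane. The contour starts at the end point, encircles the turning point and returns on the other sheet of $\sqrt D$. We differentiate under the integral sign and then collapse the contour.

{\it An auxiliary function.} For any $r_0>1$, write $V_0=V(r_0)$ and $L_0=R(r_0)$, and define
\begin{equation}
k_0=\frac{vL_0}{v^2+V_0},\qquad U(r)=V(r^2-k_0^2)-(L_0-vk_0)^2 .
\end{equation}
We use the variable $z=r_0/r$ and the constants
\begin{equation}
x_0=\frac1{r_0},\qquad \alpha=1-x_0,\qquad \beta=\frac{v^2}{v^2+V_0},\qquad \chi=\alpha+\beta-x_0 .
\end{equation}
Since $V_0=x_0/\alpha$ and $v\le1$, we have $0<\beta\le\alpha$. Also $k_0^2=\beta r_0^2$ and $(L_0-vk_0)^2=V_0(r_0^2-k_0^2)$, so that $U(r_0)=0$. Substitution gives the factorizations
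\begin{align}
U&=VV_0\,r_0\,r^2\,(1-z)X, & X&=\alpha(1-z)+\chi z,\label{UX}\\
R^2-L_0^2&=\frac{L_0^2}{N^2z^2}\,(1-z)Y, & Y&=\beta+\alpha z-x_0z^2 .\label{DY}
\end{align}
At $z=1$ we have $X=Y=\chi$. By Eq.~(\ref{DY}), $\chi$ has the sign of $dR/dr$ at $r_0$. By Eq.~(\ref{UX}),
\begin{equation}\label{Upos}
U>0\ \text{ for } r>r_0\ \text{ if }\chi\ge0,\qquad
U>0\ \text{ for } 1<r<r_0\ \text{ if }\chi\le0 .
\end{equation}

{\it Routes without a turning point.} Here $I_{LL}=-\int R^2D^{-3/2}|d\rho|<0$, so $W''$ is the maximum of $Q$. It is enough to find one $k$ with $Q(k)>0$.

Let $r_0$ be the radius at which $R$ is smallest on the route. If the route extends to $r>r_0$ then $\chi\ge0$, and if it extends to $r<r_0$ then $\chi\le0$. Hence $U\ge0$ on the whole route. We have $\vartheta\equiv L/L_0<1$, and the choice $k=\vartheta k_0$ gives
\begin{equation}\label{direct}
H_k=\vartheta^2U+(1-\vartheta^2)Vr^2>0 .
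\end{equation}
Therefore $W''>0$.

{\it Routes with a turning point.} Now let $r_0$ be the turning point. Then $L=L_0$ and $\chi\ne0$, and $U>0$ on both legs away from $r_0$ by Eq.~(\ref{Upos}). We show that each leg makes a positive contribution to $Q(k)$ for every $k$.

Putting $k=k_0+\eta$, we have
\begin{equation}
H_k=U+2\eta k_0(V_0-V)-\eta^2(v^2+V).
\end{equation}
By Eq.~(\ref{Q}), the discriminant of $H_k$ as a quadratic in $k$ is $4VD$. It is unchanged by the shift to $\eta$, so $k_0^2(V_0-V)^2+(v^2+V)U=VD$. Consequently
\begin{equation}\label{sos}
H_k=\frac{[U+\eta k_0(V_0-V)]^2}{U}-\eta^2\,\frac{VD}{U}.
\end{equation}
The first term is nonnegative and vanishes at $r_0$. Its contribution to Eq.~(\ref{Q}) is an ordinary convergent integral, which is nonnegative, and positive if $\eta=0$.

By Eqs.~(\ref{UX}) and (\ref{DY}) and $|d\rho|=|dz|/(Nz)$, the second term contributes $-\eta^2\Omega/(V_0r_0L)$. Here $\Omega$ is the finite part of $\int q\,|1-z|^{-3/2}|dz|$, that is,
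\begin{equation}\label{fp}
\Omega=\int\frac{q(z)-q(1)}{|1-z|^{3/2}}\,|dz|-\frac{2q(1)}{|1-z_1|^{1/2}},\qquad q=\frac{1}{|X|\,|Y|^{1/2}} .
\end{equation}
The integral runs between $z=1$ and the end $z_1$ of the leg. It remains to prove that $\Omega<0$.

If $r_0$ is an apocentre, then $\chi<0$ and $z\ge1$. The function $|X|=\alpha(z-1)+|\chi|z$ increases with $z$. So does $|Y|=x_0z^2-\alpha z-\beta$, because $\chi<0$ implies $x_0>\alpha$. Thus $q(z)\le q(1)$ and $\Omega<0$.

If $r_0$ is a pericentre, then $\chi>0$ and $0<z_1\le z\le1$. Introduce $Z=\beta(1-z)+\chi z>0$. We have
\begin{equation}
Y-Z=x_0z(1-z)\ge0,\qquad X-Z=(\alpha-\beta)(1-z)\ge0,
\end{equation}
and hence
\begin{equation}
\frac{\chi}{X}=1+\frac{(\beta-x_0)(1-z)}{X}\le1+\frac{\beta(1-z)}{Z}.
\end{equation}
It follows that
\begin{equation}
q(z)\le q_1(z)\equiv\frac{Z+\beta(1-z)}{\chi Z^{3/2}},\qquad q(1)=q_1(1)=\chi^{-3/2}.
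\end{equation}
By Eq.~(\ref{fp}), replacing $q$ by $q_1$ cannot decrease $\Omega$. The new integrand is a total derivative,
\begin{equation}
\frac{q_1}{(1-z)^{3/2}}=\frac2\chi\,\frac{dF}{dz},\qquad F=\frac{z}{\sqrt{(1-z)Z}} .
\end{equation}
Near $z=1$ we have $F=[\chi(1-z)]^{-1/2}+O((1-z)^{1/2})$, so this end contributes nothing to the finite part. Therefore
\begin{equation}
\Omega\le-\frac2\chi F(z_1)<0 .
\end{equation}
In both cases $Q(k)>0$ for all $k$, and Eq.~(\ref{WQ}) gives $W''>0$.

{\it The remaining routes.} If one end is a turning point, shorten the route slightly at that end. Eq.~(\ref{direct}) applies, with $r_0$ at the new end, and gives $W''\ge\vartheta^2\int r^2UD^{-3/2}|d\rho|$. As the removed piece shrinks, $\vartheta\to1$ and the nonnegative integrand converges to a positive function. Fatou's lemma and the continuity of $W''$ in the end points give $W''>0$ for the original route.

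Finally, a circular route requires $r_A=r_B=r_0$ and $\chi=0$. This fixes $\beta$, so for given end points it can occur for at most one $v$. Statement (b) is proved.

\section*{Appendix C}

We first derive Eq.~(\ref{kform}). Let $\epsilon=m^2/E^2$, and let the ends of the light ray be nonconjugate. The massive route lies in the same plane, at a normal optical distance $\xi(\ell)=O(\epsilon)$ which vanishes at both ends. The light ray is a geodesic of $d\ell^2$, so the length element has no variation of first order in $\xi$. The formula for the second variation of length~\cite{doc} and Eq.~(\ref{jac}) give
\begin{equation}
\frac{W_m-W(0)}{E}=\frac12\int\xi{\cal J}\xi\,d\ell-\frac\epsilon2\int(N^2+f\xi)\,d\ell-\frac{\epsilon^2}{8}\int N^4d\ell+O(\epsilon^3).
\end{equation}
This is stationary for $\xi=(\epsilon/2){\cal J}^{-1}f+O(\epsilon^2)$, and then
\begin{equation}
\frac\Phi E=\frac{\epsilon\Lambda}{2}+\frac{\epsilon^2}{8}\left[\int N^4d\ell+\int f{\cal J}^{-1}f\,d\ell\right]+O(\epsilon^3).
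\end{equation}
Comparison with Eq.~(\ref{kappa}) yields Eq.~(\ref{kform}).

Now consider the star of Sec.~V, with density $\mu$ and pressure $p$. On a light ray through the centre, symmetry about the ray excludes shear. The physical separation $\zeta=N\xi$ of neighbouring light rays, where ${\cal J}\xi=0$, then obeys the focusing equation~\cite{per}
\begin{equation}
\frac{d^2\zeta}{d\lambda^2}=-4\pi(\mu+p)\frac{E^2}{N^2}\,\zeta ,
\end{equation}
with $\lambda$ now the running affine parameter. Take $\zeta=1$ and $d\zeta/d\lambda=0$ at the centre. This solution is concave as long as it is positive, and strictly so near the centre. Since the ray is complete, $\zeta$ has a zero on each side.

These zeros are simple, so they persist on rays of small nonzero impact parameter. Fix one such ray. It carries a solution $\xi_*$ of ${\cal J}\xi_*=0$ that vanishes at two points A and B$_*$ and is positive between them.

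Let $M(r)$ be the mass inside the radius $r$. The Einstein equations give
\begin{equation}
\frac1N\frac{dN}{dr}=\frac{M(r)+4\pi r^3p}{r\,[r-2M(r)]}>0\qquad(r>0).
\end{equation}
A ray with nonzero angular momentum is nowhere radial, so $\partial_\perp r$ does not vanish on it. Thus $f$ has a fixed sign, and $\int_A^{B_*}f\xi_*\,d\ell\ne0$.

Let $\omega_1<\omega_2<\cdots$ and $\xi_n$ be the Dirichlet eigenvalues and normalized eigenfunctions of ${\cal J}$ on the arc from A to B. Then
\begin{equation}
\int f{\cal J}^{-1}f\,d\ell=\sum_n\frac1{\omega_n}\left(\int f\xi_n\,d\ell\right)^2 .
\end{equation}
At ${\rm B}={\rm B}_*$ the function $\xi_*$ has no interior zero, so $\omega_1=0$ and $\xi_1\propto\xi_*$. The eigenvalues are continuous and strictly decreasing in the length of the arc. As B passes through B$_*$, the eigenvalue $\omega_1$ therefore changes from positive to negative, while $\omega_2$ stays bounded away from zero.

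The terms with $n\ge2$ have a bounded sum, and the numerator of the first term has a positive limit. Conjugate points are isolated along the ray, so $\kappa$ is defined for all ${\rm B}\ne{\rm B}_*$ near B$_*$. Hence $\kappa\to+\infty$ before the focus and $\kappa\to-\infty$ beyond it, as stated.

\end{document}
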